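\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\dH}{\partial\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Gab}{G^{\alpha,\beta}}
\newcommand{\Tab}{T^{\alpha,\beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rg}{rg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{sett}[thm]{Abstract Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of self-adjointness for interior-boundary conditions}
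\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interior-boundary condition can be read as a description of the domain of an adjoint, namely the adjoint of the operator with the same action and a homogeneous boundary condition. We use this to give a short proof of the self-adjointness theorem and the resolvent formula of Binz and Lampart. The proof also shows that, for self-adjointness, their invertibility hypothesis can be replaced by closedness of a single operator. We add a direct proof of the classification of self-adjoint conditions.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a quantum particle can be absorbed at the boundary of its configuration space, and be emitted from there. The wave function then has one component for each number of particles, and the boundary values of one component are tied to the values of another. Teufel and Tumulka~\cite{TT} call such a relation an interior-boundary condition.

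The smallest example lives on $\C\oplus L^2(\R_+)$. Let $H$ and $M$ be the two operators that act as
\[
 (f_0,f_1)\mapsto \big(f_1(0),-f_1''\big),\qquad f_1\in H^2(\R_+),
\]
with the condition $f_1'(0)=f_0$ for $H$ and $f_1'(0)=0$ for $M$. The first is the self-adjoint operator of interest. The second describes absorption without emission and is not symmetric. For $u\in D(M)$ and $f_1\in H^2(\R_+)$, integration by parts gives
\[
 \ip{f}{Mu}=\overline{\big(f_0-f_1'(0)\big)}\,u_1(0)-\int_0^\infty\overline{f_1''}\,u_1\,dx .
\]
This is continuous in $u$ exactly when $f_1'(0)=f_0$, and one finds $D(H)=D(M^*)$. Our argument is built on this identity.

Conditions of this kind were studied by Yafaev~\cite{Ya}, among others. Lampart and Schmidt~\cite{LS} used them to construct the Nelson Hamiltonian, which they wrote as $(1-G)^*L(1-G)+T$ and treated with the Kato--Rellich theorem. Posilicano~\cite{Po20} gave an abstract version based on two applications of Kre\u{\i}n's formula, and returned to the resolvent in~\cite{Po24}. Binz and Lampart~\cite{BL} set up a framework that admits general Robin-type conditions $\alpha A_mf+\beta Bf=I^*f$ and non-real spectral parameters. Their main self-adjointness result is~\cite[Thm.~3.12]{BL}. Its proof passes through a Kre\u{\i}n formula for the Robin operator, a calculus for the unbounded inverse of $\alpha T^*+\beta$, and a parametrisation of the domain by $(1-GI^*)^{-1}$. It ends by averaging over two conjugate spectral parameters.

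The purpose of this note is to prove that theorem without these four steps. The hypothesis of the theorem is a bound relative to a product $K_\mu$ of three operators. We observe that the first two factors multiply to $M-\mu$, and the last two to $M^*-\mu$. The domain, the adjoint and the inverse of $K_\mu$ can then be read off. In particular, $K_\mu^*=K_{\bar\mu}$ is just the identity $M^{**}=M$, so it requires only that $M$ be closed, and nothing has to be inverted until one asks for the resolvent. We keep from~\cite{LS,BL} the splitting of the Hamiltonian into $K_\mu$ and a perturbation. To handle non-real $\mu$ we use the familiar device of passing to off-diagonal $2\times2$ matrices (see e.g.~\cite[Ch.~5]{Th} and~\cite{ST}); that step is a case of the Hess--Kato theorem~\cite{HK}, and we include its proof.

Section~\ref{sect:frame} recalls the framework and derives Green's identity. Section~\ref{sect:Robin} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sect:class}, which is not needed for that proof, treats the classification theorem of~\cite{BL}. No result of~\cite{BL} is used.

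\section{Abstract Framework}\label{sect:frame}

We begin with our conventions and the standing hypotheses, which are those of~\cite{BL}.

\begin{nota}\label{nota}
Scalar products are antilinear in the first argument, and $R(\mu,S)=(\mu-S)^{-1}$. Sums and products of operators carry their natural domains. As in~\cite{BL}, adjoints and resolvent sets refer to densely defined operators. An operator $V$ is \emph{$S$-bounded with bound $a$} if $D(S)\subset D(V)$ and $\|Vf\|\le a\|Sf\|+b\|f\|$ on $D(S)$ for some $b$.

Besides the closed graph theorem, the proof of Theorem~\ref{thm:main} uses three textbook facts~\cite{Ka}. Let $S$ be densely defined.
\begin{enumerate}[(F1)]
\item If $X$ is bounded and everywhere defined, then $(XS)^*=S^*X^*$.
\item If $S$ is closed, then $S^*$ is densely defined and $S^{**}=S$.
\item (Kato--Rellich) If $S$ is self-adjoint and $V$ is symmetric and $S$-bounded with bound $a<1$, then $S+V$ is self-adjoint on $D(S)$.
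\end{enumerate}
\end{nota}

\begin{sett}
Let $\Hs$ and $\dH$ be Hilbert spaces and $I\colon\dH\to\Hs$ a bounded operator. Let $L_m$ be an operator in $\Hs$, and let $B\colon D(L_m)\to\dH$ and $A_m\colon D(A_m)\subset\Hs\to\dH$ be linear. We write $L$ and $A$ for the restrictions of $L_m$ and $A_m$ to $\ker B$, and set $\D:=D(L_m)\cap D(A_m)$.
\end{sett}

\begin{asu}\label{ass}
The operator $L$ is self-adjoint and $A$ is $L$-bounded. For every $\mu\in\rho(L)$, the bounded operator $G_\mu:=(AR(\bar\mu,L))^*$ and the operator $T_\mu:=A_mG_\mu$ satisfy
\[
 \rg G_\mu\subset\ker(\mu-L_m),\qquad BG_\mu=1,\qquad T_\mu\subset T_{\bar\mu}^* .
\]
\end{asu}

For $g\in\D$ and $\mu\in\rho(L)$, put $g_\mu:=g-G_\mu Bg$. This vector lies in $\ker B=D(L)\subset\D$. Hence $Bg\in D(T_\mu)$, and
\begin{equation}\label{eq:split}
 (\mu-L_m)g=(\mu-L)g_\mu,\qquad G_{\bar\mu}^*(\mu-L_m)g=Ag_\mu=A_mg-T_\mu Bg .
\end{equation}

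\begin{lem}[Green's identity, {\cite[Lem.~3.3]{BL}}]
For all $f,g\in\D$,
\begin{equation}\label{eq:green}
 \ip{L_mf}{g}-\ip{f}{L_mg}=\ip{Bf}{A_mg}-\ip{A_mf}{Bg}.
\end{equation}
\end{lem}

\begin{proof}
Write $f=f_\mu+G_\mu Bf$ and $g=g_{\bar\mu}+G_{\bar\mu}Bg$. By~\eqref{eq:split},
\begin{align*}
 \ip{f}{(\bar\mu-L_m)g}&=\ip{f_\mu}{(\bar\mu-L)g_{\bar\mu}}+\ip{Bf}{A_mg-T_{\bar\mu}Bg},\\
 \ip{(\mu-L_m)f}{g}&=\ip{(\mu-L)f_\mu}{g_{\bar\mu}}+\ip{A_mf-T_\mu Bf}{Bg}.
\end{align*}
Subtract, using $L=L^*$ and $T_\mu\subset T_{\bar\mu}^*$.
\end{proof}

\section{Interior-Boundary Conditions of Robin Type}\label{sect:Robin}

Fix $\alpha,\beta,\gamma,\delta\in\C$ with
\begin{equation}\label{eq:param}
 \bar\alpha\gamma,\ \bar\beta\delta\in\R,\qquad \beta\bar\gamma-\bar\alpha\delta=1,
\end{equation}
and define on $\D$ the boundary operators
\[
 P:=\alpha A_m+\beta B,\qquad Q:=\gamma A_m+\delta B .
\]

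\begin{defn}
We consider the three operators
\[
 \Lambda:=L_m|_{\ker P},\qquad M:=(L_m+IQ)|_{\ker P},\qquad H:=(L_m+IQ)|_{\ker(P-I^*)} .
\]
\end{defn}

In the notation of~\cite{BL}, $\Lambda$ is the Robin operator $L_{\alpha,\beta}$ and $H$ is the operator $H_{\mathrm{IBC}}^{\alpha,\beta}$ with interior-boundary conditions. The auxiliary operator is $M=\Lambda+IQ$.

\subsection{Symmetry}

Multiplying out and using~\eqref{eq:param}, we find on $\D$ that
\begin{equation}\label{eq:inverse}
 A_m=\bar\beta Q-\bar\delta P,\qquad B=\bar\gamma P-\bar\alpha Q,
\end{equation}
and that Green's identity~\eqref{eq:green} keeps its form:
\begin{equation}\label{eq:greenPQ}
 \ip{L_mf}{g}-\ip{f}{L_mg}=\ip{Pf}{Qg}-\ip{Qf}{Pg}.
\end{equation}

\begin{lem}\label{lem:sym}
The operator $H$ is symmetric. If $D(\Lambda)$ is dense, then $D(H)\subset D(M^*)$ and $H=M^*+IQ$ on $D(H)$.
\end{lem}

\begin{proof}
Let $f\in D(H)$. For $g\in D(H)$, the right hand side of~\eqref{eq:greenPQ} is $\ip{f}{IQg}-\ip{IQf}{g}$, so $\ip{Hf}{g}=\ip{f}{Hg}$. For $g\in D(\Lambda)$ it is $\ip{f}{IQg}$, so $\ip{L_mf}{g}=\ip{f}{Mg}$, that is, $M^*f=L_mf$.
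\end{proof}

\subsection{Self-adjointness}

From now on $\Lambda$ is self-adjoint and $\mu\in\rho(\Lambda)\cap\rho(L)$. The same then holds for $\bar\mu$. The following operators enter the statement of the theorem.

\begin{defn}\label{def:GT}
We set $\Gab_\mu:=(QR(\bar\mu,\Lambda))^*$ and
\[
 \Tab_\mu:=Q\Gab_\mu,\qquad D(\Tab_\mu):=\{\varphi\in\rg(\alpha T_{\bar\mu}^*+\beta):\Gab_\mu\varphi\in\D\}.
\]
We abbreviate
\[
 C_\mu:=1-\Gab_\mu I^*,\qquad K_\mu:=C_{\bar\mu}^*(\Lambda-\mu)C_\mu,\qquad V_\mu:=I\Tab_\mu I^* .
\]
\end{defn}

\begin{lem}\label{lem:G}
The operator $\Gab_\mu$ is bounded and everywhere defined, and $P\Gab_\mu\varphi=\varphi$ for $\varphi\in D(\Tab_\mu)$.
\end{lem}

\begin{proof}
By~\eqref{eq:inverse}, we have $A_m=\bar\beta Q$ and $B=-\bar\alpha Q$ on $D(\Lambda)$. If $\alpha=0$, then $\Lambda=L$ and $QR(\bar\mu,\Lambda)=\gamma AR(\bar\mu,L)$ is bounded. If $\alpha\neq0$, the first identity in~\eqref{eq:split} gives
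\[
 -\bar\alpha\,G_{\bar\mu}\,QR(\bar\mu,\Lambda)=R(\bar\mu,\Lambda)-R(\bar\mu,L).
\]
As $G_{\bar\mu}$ is bounded and injective, $QR(\bar\mu,\Lambda)$ has closed graph and is again bounded.

Now let $\varphi=(\alpha T_{\bar\mu}^*+\beta)\psi$. For $u\in D(\Lambda)$, the second identity in~\eqref{eq:split} gives
\[
 \ip{G_\mu\psi}{(\bar\mu-\Lambda)u}=\ip{\psi}{A_mu}-\ip{T_{\bar\mu}^*\psi}{Bu}=\ip{\varphi}{Qu},
\]
which says that $G_\mu\psi=\Gab_\mu\varphi$. If this vector lies in $\D$, then $\psi\in D(T_\mu)$ and $PG_\mu\psi=(\alpha T_\mu+\beta)\psi=\varphi$.
\end{proof}

We can now state and prove the main result. Part (ii) is~\cite[Thm.~3.12]{BL}.

\begin{thm}\label{thm:main}
Let $\Lambda$ be self-adjoint and $\lambda\in\rho(\Lambda)\cap\rho(L)$. Suppose that $V_\mu$ is $K_\mu$-bounded with bound $a<1$ for $\mu\in\{\lambda,\bar\lambda\}$.
\begin{enumerate}[\normalfont(i)]
\item If $M$ is closed, then $H$ is self-adjoint and $D(H)=D(M^*)$.
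\item If $1\in\rho(\Gab_\lambda I^*)\cap\rho(\Gab_{\bar\lambda}I^*)$, then $M$ is closed, and so $H$ is self-adjoint. Moreover, with $\Gamma_\mu:=C_\mu^{-1}$, the operator
\[
 W:=\Gamma_{\bar\lambda}^*\,I\Tab_\lambda I^*\,\Gamma_\lambda R(\lambda,\Lambda)
\]
is bounded, we have $\lambda\in\rho(H)$ if and only if $1\in\rho(W)$, and in that case
\[
 R(\lambda,H)=\Gamma_\lambda R(\lambda,\Lambda)\,(1-W)^{-1}\,\Gamma_{\bar\lambda}^* .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu\in\{\lambda,\bar\lambda\}$. Since $C_{\bar\mu}^*=1-IQR(\mu,\Lambda)$, we have
\begin{equation}\label{eq:M}
 M-\mu=C_{\bar\mu}^*(\Lambda-\mu),\qquad M^*-\mu=(\Lambda-\mu)C_\mu ,
\end{equation}
where the second identity is the adjoint of the first at $\bar\mu$, by (F1). Consequently
\begin{equation}\label{eq:K}
 K_\mu=(M-\mu)C_\mu=C_{\bar\mu}^*(M^*-\mu),\qquad D(K_\mu)=D(M^*).
\end{equation}

Take $f\in D(M^*)$. Then $C_\mu f\in D(\Lambda)=\ker P$ by~\eqref{eq:M}, and $I^*f\in D(\Tab_\mu)$ because $D(K_\mu)\subset D(V_\mu)$. Thus $f=C_\mu f+\Gab_\mu I^*f$ belongs to $\D$, and $Pf=I^*f$ by Lemma~\ref{lem:G}. Together with Lemma~\ref{lem:sym} this shows that $D(H)=D(M^*)$ and
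\begin{equation}\label{eq:H}
 (H-\mu)f=(M^*-\mu)f+IQf=(\Lambda-\mu+IQ)C_\mu f+V_\mu f=K_\mu f+V_\mu f .
\end{equation}

(i) If $M$ is closed, then $K_\mu$ is densely defined, and~\eqref{eq:K} with (F1), (F2) gives
\[
 K_\mu^*=(M^{**}-\bar\mu)C_{\bar\mu}=(M-\bar\mu)C_{\bar\mu}=K_{\bar\mu}.
\]
On $D(H)\oplus D(H)\subset\Hs\oplus\Hs$, consider
\[
 \mathbb K:=\begin{pmatrix}0&K_{\bar\lambda}\\K_\lambda&0\end{pmatrix},\qquad
 \mathbb H:=\begin{pmatrix}0&H-\bar\lambda\\H-\lambda&0\end{pmatrix}.
\]
The adjoint of such a matrix is obtained by exchanging the two entries and taking their adjoints. Hence $\mathbb K$ is self-adjoint and $\mathbb H$ is symmetric. By~\eqref{eq:H}, the difference $\mathbb H-\mathbb K$ has entries $V_{\bar\lambda}$ and $V_\lambda$, so it is $\mathbb K$-bounded with bound $a$. By (F3), $\mathbb H$ is self-adjoint. This means that $(H-\lambda)^*=H-\bar\lambda$, so $H^*=H$.

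(ii) By~\eqref{eq:M}, $M-\lambda$ and $M^*-\lambda$ have bounded, everywhere defined inverses. In particular $M$ is closed, and
\[
 X:=R(\lambda,M^*)=\Gamma_\lambda R(\lambda,\Lambda)
\]
maps $\Hs$ bijectively onto $D(H)$. By~\eqref{eq:K} we have $K_\lambda X=-C_{\bar\lambda}^*$. The relative bound thus shows that $V_\lambda X$, and with it $W$, is bounded. Finally,~\eqref{eq:H} gives
\[
 (\lambda-H)X=C_{\bar\lambda}^*-V_\lambda X=C_{\bar\lambda}^*(1-W).
\]
So $\lambda-H$ is bijective if and only if $1-W$ is, and then $R(\lambda,H)=X(1-W)^{-1}\Gamma_{\bar\lambda}^*$.
\end{proof}

\begin{rem}\label{rem:domains}
The conventions of~\cite[Def.~3.7]{BL} differ from ours in two places, and neither affects the theorem. First, $\Gab_\mu$ is restricted there to $\rg(\alpha T_{\bar\mu}^*+\beta)$. The hypothesis $1\in\rho(\Gab_\mu I^*)$ makes the restricted product densely defined and closed. Being bounded, it is then everywhere defined and coincides with ours. Second, the same range is given there as the domain of $\Tab_\mu$. Our $D(\Tab_\mu)$ consists of all elements of this range for which the defining expression $Q\Gab_\mu\varphi$ has a meaning. The hypotheses of~\cite[Thm.~3.12]{BL} therefore imply those of Theorem~\ref{thm:main}(ii).
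\end{rem}

\begin{rem}\label{rem:one}
It is enough to assume the relative bound for $\mu=\lambda$. Indeed, the resolvent identity gives $C_\lambda-C_{\bar\lambda}=(\lambda-\bar\lambda)R(\lambda,\Lambda)\Gab_{\bar\lambda}I^*$. Since $K_\mu=M^*-\mu+IQC_\mu$, the difference $K_\lambda-K_{\bar\lambda}$ is bounded. By~\eqref{eq:H} at $\mu=\lambda$, the operator $H-\bar\lambda-K_{\bar\lambda}$ is thus a bounded perturbation of $V_\lambda$. It is therefore $K_{\bar\lambda}$-bounded with bound $a$, which is all that the proof uses.

Closedness of $M$ does not involve $\lambda$. By~\eqref{eq:M}, it holds as soon as $C_\mu$ is onto for one $\mu$, because $C_\mu^*$ is then bounded from below.
\end{rem}

For the boundary condition $Bf=I^*f$, which is the one used for the Nelson model in~\cite{LS}, the result reads as follows.

\begin{cor}
Let $L+IA$ be closed on $D(L)$. Suppose that, for some $\lambda\in\rho(L)$, the operator $IT_\lambda I^*$ is $(1-G_{\bar\lambda}I^*)^*(L-\lambda)(1-G_\lambda I^*)$-bounded with bound $a<1$. Then $L_m+IA_m$ is self-adjoint on
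\[
 \{f\in\D:Bf=I^*f\}=D\big((L+IA)^*\big).
\]
\end{cor}

\begin{proof}
For $(\alpha,\beta,\gamma,\delta)=(0,1,1,0)$ we have $\Lambda=L$, $M=L+IA$, $G^{0,1}_\mu=G_\mu$ and $T^{0,1}_\mu=T_\mu$. Apply Theorem~\ref{thm:main}(i) and Remark~\ref{rem:one}.
\end{proof}

\begin{rem}
In this case $M^*$ corresponds to Posilicano's operator $\overline{H}+A^*$ (in the notation of~\cite{Po20}), which takes values in an extrapolation space, restricted to the vectors that it maps into $\Hs$. Obtaining it as a Hilbert space adjoint avoids the larger space, as well as the intermediate self-adjoint operator of~\cite{Po20}.
\end{rem}

\section{Classification of interior-boundary conditions}\label{sect:class}

The classification theorem~\cite[Thm.~4.10]{BL} is obtained there by constructing a quasi boundary triple and invoking the extension theory of Behrndt and Micheler~\cite{BM}. The criterion below is theirs, and~\eqref{eq:krein} is a form of Kre\u{\i}n's formula (compare~\cite{BeLa}). We show that both follow directly from Green's identity.

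Let $(\alpha,\beta,\gamma,\delta)=(0,1,1,0)$. We assume that $H$ is self-adjoint and that there is a real $\lambda\in\rho(H)$. By Theorem~\ref{thm:main}, this is the case under the hypotheses of~\cite[Thm.~4.10]{BL}. Define on $\D$
\[
 P':=B-I^*,\qquad Q':=A_m-I^*,\qquad H_m:=L_m+I(A_m-B+I^*),
\]
so that $H=H_m|_{\ker P'}$. By~\eqref{eq:green},
\begin{align}
 \ip{H_mf}{g}-\ip{f}{H_mg}
 &=\ip{Bf}{A_mg}-\ip{A_mf}{Bg}+\ip{(A_m-B)f}{I^*g}-\ip{I^*f}{(A_m-B)g}\notag\\
 &=\ip{P'f}{Q'g}-\ip{Q'f}{P'g}.\label{eq:green'}
\end{align}

\begin{lem}\label{lem:F}
For $z\in\rho(H)$, the operator $F_z:=(Q'R(\bar z,H))^*$ is bounded and everywhere defined, and
\begin{equation}\label{eq:rep}
 f=R(z,H)(z-H_m)f+F_zP'f\qquad\text{for all }f\in\D .
\end{equation}
\end{lem}

\begin{proof}
Inserting $g=R(\bar z,H)h$ into~\eqref{eq:green'} gives
\[
 \ip{f-R(z,H)(z-H_m)f}{h}=\ip{P'f}{Q'R(\bar z,H)h}.
\]
So $\rg P'\subset D(F_z)$ and~\eqref{eq:rep} holds. If $\varphi\perp\rg P'$, then testing with $f\in D(L)$ gives $I\varphi=0$. Hence $\varphi$ is orthogonal to $B\D$, which contains the dense set $D(T_i)$, and $\varphi=0$. The everywhere defined operator $Q'R(\bar z,H)$ thus has a densely defined adjoint, so it is bounded by the closed graph theorem.
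\end{proof}

By~\eqref{eq:rep}, $F_\lambda$ maps $\rg P'$ into $\ker(\lambda-H_m)$, and $P'F_\lambda=1$ on $\rg P'$. We set
\[
 S_\lambda:=Q'F_\lambda|_{\rg P'},\qquad N:=(F_i^*F_i)^{1/2}.
\]
Sums, products and inverses below are those of linear relations.

\begin{thm}\label{thm:class}
Let $\Rel$ be a linear relation in $\dH$, and let $H_\Rel$ be the restriction of $H_m$ to $\{f\in\D:(P'f,Q'f)\in\Rel\}$. Then
\begin{equation}\label{eq:krein}
 (\lambda-H_\Rel)^{-1}=R(\lambda,H)+F_\lambda(\Rel-S_\lambda)^{-1}F_\lambda^* ,
\end{equation}
and $H_\Rel$ is self-adjoint if and only if the relation $N^{-1}(\Rel-S_\lambda)N^{-1}$ is self-adjoint.
\end{thm}

\begin{proof}
By~\eqref{eq:rep}, the elements of $\D$ are exactly the vectors $f=R(\lambda,H)h+F_\lambda\varphi$ with $h\in\Hs$ and $\varphi\in\rg P'$. They satisfy
\[
 (\lambda-H_m)f=h,\qquad P'f=\varphi,\qquad Q'f=F_\lambda^*h+S_\lambda\varphi .
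\]
So $f\in D(H_\Rel)$ if and only if $(\varphi,F_\lambda^*h)\in\Rel-S_\lambda$, which is~\eqref{eq:krein}.

The resolvent identity gives $F_\lambda=ZF_i$, where $Z:=(i-H)R(\lambda,H)$ is bounded with bounded inverse. With the polar decomposition $F_i=UN$, the last term of~\eqref{eq:krein} equals
\[
 Z\,UYU^*Z^*,\qquad Y:=N(\Rel-S_\lambda)^{-1}N .
\]
Whether a relation is self-adjoint is unaffected by inverting it, by adding a bounded self-adjoint operator, or by multiplying with $Z$ on the left and $Z^*$ on the right. Hence $H_\Rel$ is self-adjoint if and only if $UYU^*$ is. Now $Y$ is the orthogonal sum of the zero operator on $\ker N$ and a relation $Y_0$ in $(\ker N)^\perp$. Likewise, $UYU^*$ is the orthogonal sum of the zero operator on $\ker U^*$ and a unitary copy of $Y_0$. So $UYU^*$ is self-adjoint if and only if $Y$ is, and $Y^{-1}=N^{-1}(\Rel-S_\lambda)N^{-1}$.
\end{proof}

\begin{rem}
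In~\cite[Thm.~4.10]{BL} the domain $\rg P'$ of $S_\lambda$ is identified with $D(T_\mu)$, and the right factor $N^{-1}$ is extended to a map with values in a space larger than $\dH$. This gives the same product, because $D(\Rel-S_\lambda)\subset\dH$. That statement also contains a domain condition, which we read as saying that the domain of the product lies in $ND(S_\lambda)$; this holds automatically. The assumption made there that $\ker P'\cap\ker Q'$ is dense is not needed.
\end{rem}

\end{document}
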